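# The Foata–Schützenberger theorem by deleting one letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Schützenberger's memoir on Eulerian polynomials culminates in their γ-expansion, refined by valleys, double ascents and double descents, and in the evaluation of the Eulerian and derangement polynomials at −1. We derive these results from the fact that a cycle crosses a given level equally often upwards and downwards. After one letter is deleted, this fact says that two partial derivatives of the counting polynomial are equal. The proof needs no group action, recurrence, generating series or fundamental transformation.

## 1. The theorem

Draw a permutation $\sigma$ of a finite set of integers as the set of arcs $i\to\sigma(i)$. An arc $i\to j$ goes *up* if $i<j$ and *down* if $i>j$. Let $\operatorname{exc}\sigma$ be the number of up arcs. A letter that is not a fixed point has one of four types:

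| incoming arc | outgoing arc | type | number of such letters |
|---|---|---|---|
| down | up | valley | val |
| up | down | peak | pk |
| up | up | double ascent | da |
| down | down | double descent | dd |

Put
$$\operatorname{wt}\sigma=x^{\operatorname{val}\sigma}a^{\operatorname{da}\sigma}d^{\operatorname{dd}\sigma}.$$

Let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. Let $C_n$ be the subset of $n$-cycles and $D_n$ the subset of derangements. As in the memoir [FS], define
$$A_n(t)=\sum_{\sigma\in S_n}t^{\operatorname{exc}\sigma},\qquad B_n(t)=\sum_{\sigma\in D_n}t^{\operatorname{exc}\sigma}.$$

A *word* on $[n]$ is a linear ordering $w_1\cdots w_n$ of $[n]$. Let $E_n$ be the number of alternating words $w_1<w_2>w_3<\cdots$. Replacing each $w_i$ by $n+1-w_i$ shows that $E_n$ also counts the words $w_1>w_2<w_3>\cdots$ used in [FS].

**Theorem** (Foata–Schützenberger [FS, Theorems 5.2, 5.6 and 5.9]). *For $n\ge2$ there are positive integers $c_{n,k}$ such that*

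$$\sum_{\sigma\in C_n}\operatorname{wt}\sigma=\sum_{1\le k\le n/2}c_{n,k}\,x^k(a+d)^{n-2k},\tag{a}$$

$$tA_{n-1}(t)=\sum_{1\le k\le n/2}c_{n,k}\,t^k(1+t)^{n-2k}.\tag{b}$$

*For $p\ge1$,*

$$A_{2p}(-1)=0,\qquad A_{2p-1}(-1)=(-1)^{p-1}E_{2p-1},\tag{c}$$

$$B_{2p-1}(-1)=0,\qquad B_{2p}(-1)=(-1)^{p}E_{2p}.\tag{d}$$

Parts (b) and (c) form Theorem 5.6, the origin of γ-positivity [A]. Part (d) is Theorem 5.9; this evaluation is originally due to Roselle [R].

Part (a) is Theorem 5.2 in different notation. The memoir writes an $n$-cycle as a word beginning with $n$. It records a factor $\bar d\,\bar m$ for each valley, a letter $m$ for each double ascent and a letter $d$ for each double descent. Thus $x=\bar d\,\bar m$ and $a=m$.

## 2. Previous proofs, and what is new

The memoir proves (a) by induction, using a derivation on four letters. It deduces (d) through the fundamental transformation, the exponential formula and a comparison of generating series. The main later proofs are of three kinds.

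- **Valley hopping.** This is the standard short proof. It is due to Foata and Strehl [FSt], in the modified form of Shapiro, Woan and Getu [SWG] and Brändén [B]. Commuting involutions exchange double ascents with double descents, and one sums over the orbits. For derangements, see Athanasiadis and Savvidou [AS] and Sun and Wang [SW]. For conjugacy classes, see Cooper, Jones and Zhuang [CJZ].
- **Recurrences.** The shortest version is the change of variables in the Eulerian grammar due to Ma, Ma and Yeh [MMY]. See also Chen's recent survey [C, §4].
- **Lattice paths and continued fractions.** See Françon and Viennot [FV] and Shin and Zeng [SZ].

The contribution of this note is the proof of Lemma 1 below. It reduces the theorem to the first-order identity $\partial P/\partial a=\partial P/\partial d$, which a single count establishes for cycles and derangements together. To my knowledge this argument is new. The statements themselves are all known.

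The ingredients have precedents. Removing a double ascent leaves the types of the other letters unchanged, and this also underlies valley hopping. Equal numbers of places for double ascents and double descents appear in the encoding of [FV]. Insertion of letters on slopes is used in [DHHIN]. Lemma 2 is a classical rook count in the style of Kaplansky and Riordan [KR]. We prove everything that we use.

## 3. The proof

Let $K$ be either $C_n$ (with $n\ge2$) or $D_n$, and put
$$P(x,a,d)=\sum_{\sigma\in K}\operatorname{wt}\sigma .$$

**Lemma 1.** $P(x,a,d)=P(x,a+d,0)$.

*Proof.* The derivative $\partial P/\partial a$ counts the permutations $\sigma\in K$ with one marked double ascent $v$, each with weight $(\operatorname{wt}\sigma)/a$.

Delete $v$: replace the arcs $i\to v\to j$, where $i<v<j$, by the single arc $i\to j$. This gives a permutation $\tau$ of $[n]\setminus\{v\}$ of the same kind as $\sigma$, that is, a single cycle or a derangement. The new arc goes up, as both old arcs did. So every remaining letter keeps its type, and $\operatorname{wt}\tau=(\operatorname{wt}\sigma)/a$. Conversely, $v$ can be inserted into any arc $i\to j$ with $i<v<j$ of any such $\tau$.

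The same reasoning applies to double descents. Hence
$$\frac{\partial P}{\partial a}=\sum_{v,\tau}\operatorname{wt}\tau\cdot\#\{i:\ i<v<\tau(i)\},\qquad
\frac{\partial P}{\partial d}=\sum_{v,\tau}\operatorname{wt}\tau\cdot\#\{i:\ i>v>\tau(i)\}.$$

Each cycle of $\tau$ avoids $v$ and returns to its starting point, so it jumps over $v$ equally often upwards and downwards. The two sums are therefore equal term by term. Thus $P(x,a+s,d-s)$ has zero derivative in $s$. Compare $s=0$ with $s=d$. ∎

For example, deleting $v=4$ from the cycle $(7\,1\,4\,6\,3\,2\,5)$ leaves $(7\,1\,6\,3\,2\,5)$. The letter 4 can return as a double ascent on $1\to6$ or $2\to5$, and as a double descent on $7\to1$ or $6\to3$.

The second lemma translates between permutations and words. Let $U(\sigma)$ be the set of up arcs of a permutation $\sigma$. For a word $w$, let $U(w)$ be the set of arcs $w_i\to w_{i+1}$ that go up.

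**Lemma 2.** *For every set $W$ of up arcs on $[n]$, there are as many $\sigma\in S_n$ with $U(\sigma)=W$ as there are words $w$ on $[n]$ with $U(w)=W$.*

*Proof.* By inclusion–exclusion, it suffices to prove this with "$\supseteq W$" in place of "$=W$". If two arcs of $W$ share a tail or share a head, both counts are zero. Otherwise $W$ prescribes $|W|$ values of $\sigma$, which leaves $(n-|W|)!$ permutations. Since up arcs cannot form a cycle, $W$ also glues the letters into $n-|W|$ increasing blocks. Ordering these blocks gives $(n-|W|)!$ words. ∎

**Proof of the Theorem.** Count the up arcs of $\sigma\in K$ by their tails and by their heads. This gives $\operatorname{exc}=\operatorname{val}+\operatorname{da}=\operatorname{pk}+\operatorname{da}$. Therefore
$$n=2\operatorname{val}+\operatorname{da}+\operatorname{dd},\qquad \sum_{\sigma\in K}t^{\operatorname{exc}\sigma}=P(t,t,1).\tag{1}$$

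**(a)** Take $K=C_n$, and let $c_{n,k}$ be the number of $n$-cycles with $k$ valleys and no double descent. The letter 1 is always a valley, so (1) gives
$$P(x,a,0)=\sum_{1\le k\le n/2}c_{n,k}\,x^ka^{n-2k}.$$
Now apply Lemma 1. The cycle $(1,\,k+1,\,2,\,k+2,\dots,k,\,2k,\,2k+1,\dots,n)$ shows that $c_{n,k}>0$.

**(b)** Each $n$-cycle is uniquely written $(n\ w_1\cdots w_{n-1})$ with $w$ a word on $[n-1]$. Its up arcs are those of $w$ together with $w_{n-1}\to n$. By Lemma 2,
$$\sum_{\sigma\in C_n}t^{\operatorname{exc}\sigma}=tA_{n-1}(t).\tag{2}$$
So (b) is (a) at $(x,a,d)=(t,t,1)$.

**(c) and (d)** Call a permutation a *zigzag* if every letter is a peak or a valley. By (1) and Lemma 1,
$$\sum_{\sigma\in K}(-1)^{\operatorname{exc}\sigma}=P(-1,-1,1)=P(-1,0,0)=
\begin{cases}0,& n\text{ odd},\\ (-1)^p\,\#\{\text{zigzags in }K\},& n=2p.\end{cases}$$

The cycle $(2p\ w_1\cdots w_{2p-1})$ is a zigzag exactly when $w$ is alternating. So $C_{2p}$ contains $E_{2p-1}$ zigzags. With (2), this gives (c).

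A permutation $\sigma$ of $[2p]$ is a zigzag exactly when every letter lies on exactly one arc of $U(\sigma)$. A word $w$ on $[2p]$ is alternating exactly when $U(w)$ has the same property. Zigzags have no fixed points, so Lemma 2 shows that $D_{2p}$ contains $E_{2p}$ zigzags. This gives (d). ∎

## 4. Comparison with the shortest earlier proofs

The valley-hopping proof of the full theorem has five steps; see [CJZ, §§2–3].

1. Define a hop, which moves a given letter to a specified new position, and check that it is an involution.
2. Check that the other letters keep their types.
3. Check that the hops of different letters commute.
4. Describe the orbits and find a unique representative in each.
5. For derangements, transport the action through the fundamental transformation, with different boundary conventions, and check that it respects the cycles.

Lemma 1 keeps only step 2. It adds the balance of upward and downward jumps, and the fact that a polynomial with zero derivative is constant. Counting jumps removes the need to pair them, which was step 1. Differentiation marks only one letter, so steps 3 and 4 never arise. Working directly with arcs removes step 5. Both proofs also need a translation between permutations and words, which here is Lemma 2.

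If the Eulerian recurrence is granted, the grammar proof [MMY] is also very short for the existence of expansion (b). To get (a), and to identify the values in (c) and (d) with alternating words, one must also analyse how inserting an extreme letter changes the types of its neighbours. Derangements need further rules for fixed points. The letter deleted in Lemma 1 changes no other letter's type, so that case analysis disappears.

## 5. Complements

Nothing in this section is needed for the proof above.

**Conjugacy classes.** Lemma 1 holds for any union $K$ of conjugacy classes of $S_n$. Whether inserting $v$ into $\tau$ gives an element of $K$ depends only on $\tau$ and on the cycle that receives $v$. The jumps over $v$ balance within each cycle, so the two derivatives are again equal.

If all elements of $K$ have $f$ fixed points, it follows that
$$\sum_{\sigma\in K}t^{\operatorname{exc}\sigma}=\sum_k\#\{\sigma\in K:\operatorname{val}\sigma=k,\ \operatorname{dd}\sigma=0\}\;t^k(1+t)^{n-f-2k}.$$
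This recovers the γ-positivity of $B_n(t)$ [AS, SZ, SW] and its refinement by cycle type [CJZ].

**Euler's definition of $A_n$.** By Lemma 2,
$$A_n(t)=\sum_w\ \sum_{W\subseteq U(w)}(t-1)^{|W|}.$$
A pair $(w,W)$ is a sequence of nonempty increasing blocks that partition $[n]$, and a block of size $m$ has weight $(t-1)^{m-1}$. Hence, with $A_0=1$,
$$\sum_{n\ge0}A_n(t)\frac{u^n}{n!}=\Bigl(1-\frac{e^{(t-1)u}-1}{t-1}\Bigr)^{-1}=\frac{1-t}{e^{(t-1)u}-t}.$$

A permutation is a set of fixed points together with a derangement of the other letters. Giving each fixed point the weight $s$ therefore multiplies this series by $e^{(s-1)u}$:
$$\sum_{n\ge0}\frac{u^n}{n!}\sum_{\sigma\in S_n}s^{\operatorname{fix}\sigma}t^{\operatorname{exc}\sigma}=\frac{1-t}{e^{(t-s)u}-te^{(1-s)u}}.$$
This is [FS, Theorem 4.2].

**Roselle's definition of $B_n$.** Attach to $\sigma\in S_n$ the set of arcs $i-1\to\sigma(i)$ with $\sigma(i)\ge i$. Attach to a word $w$ on $[n]$ the set $U(0w)$.

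Let $W$ be a set of up arcs on $\{0,\dots,n\}$ with distinct tails and distinct heads. It is contained in the attached set for $(n-|W|)!$ permutations. The same holds for $(n-|W|)!$ words, because there are $n+1-|W|$ blocks and the block containing 0 must come first. As in Lemma 2, the two attached sets are equidistributed.

Fixed points correspond to arcs $i-1\to i$. So $B_n(t)$ is also the sum of $t^{|U(0w)|}$ over the words $w$ for which $0w$ has no such arc. Thus (d) holds for both definitions of $B_n$ given in the memoir.
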